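\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\A{{\mathcal A}}
\newcommand\D{{\mathcal D}}
\newcommand\E{{\mathcal E}}
\newcommand\M{{\mathcal M}}
\newcommand\la{\lambda}
\newcommand\oo{\omega}
\newcommand\ot{\otimes}
\newcommand\p{\partial}
\newcommand\pp{{\mathfrak p}}
\newcommand\qq{{\mathfrak q}}
\newcommand\nn{{\mathfrak n}}
\newcommand\op[1]{\operatorname{#1}}

\begin{document}

\title[Linear systems integrable in classical functions]
{Linear PDE systems integrable by\\ classical functions and superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the symmetry method for linear PDEs. An irreducible system on the plane, of any Lie class, is integrable by superposition of classical functions if and only if it has a nontrivial, possibly nonlocal, symmetry. In any number of variables, a complete family of holonomic solutions forces a complete set of commuting symmetries and Liouville integrability of the bicharacteristic flow. We give explicit second order equations that are not integrable in this sense.
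\end{abstract}

\maketitle

\section*{Introduction}

Let $\E$ be a linear analytic system on the plane whose solutions are parametrized by $\oo$ functions of one variable. The number $\oo$ is the Lie class of $\E$. For $\oo=1$ Lie \cite{L} reduced the integration to ODEs. Kruglikov \cite{K} carried out this reduction by Laplace transformations, and showed that generically it requires only quadratures.

For $\oo\ge2$ the Laplace method rarely succeeds, and it misses many equations that can be solved. The telegraph equation $u_{xy}=u$ has an infinite Laplace sequence, yet it is solved by the integral $\int e^{sx+y/s}f(s)\,ds$. Separation of variables, integral transforms and finite-gap integration all lead to formulae
\begin{equation}\label{sup}
\int u(x,s)f(s)\,ds,
\end{equation}
in which the kernel $u(x,s)$ is found by quadratures or from linear ODEs. We determine which systems admit such a formula.

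\subsection{Main results}

Precise definitions are given in Section \ref{S1}. A holomorphic family of solutions $u(x,s)$ is \emph{complete} if all linear equations common to its members follow from $\E$. This is the linear form of Amp\`ere's notion of a general integral. A function is \emph{classical} if it is obtained from known functions by finitely many algebraic operations, quadratures, integrations of linear Frobenius systems and substitutions into abelian functions. Any countable set of analytic functions of $x$, fixed independently of $s$, may be declared known. Nothing but analyticity is assumed about the dependence on $s$.

A system is \emph{irreducible} if every new linear constraint lowers its functional dimension $d$, the number of arguments of the arbitrary functions in its general solution. A \emph{symmetry} is a pair of nonzero differential substitutions $v=Au$, $v=Bu$ that take $\E$ to the same system on $v$. It is trivial if $B$ is a constant multiple of $A$ modulo $\E$. Point and higher symmetries of a scalar equation correspond to $A=1$. Finally, a \emph{spectral reduction} of $\E$ is a compatible system
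\begin{equation}\label{red}
\p_i\psi=\Theta_i(x,\la)\,\psi,\qquad u=\Pi(x,\la)\,\psi,
\end{equation}
with matrices rational in the parameters $\la$, which produces a complete family of solutions of $\E$.

\begin{theorem}\label{T1}
For an irreducible linear system $\E$ on the plane of class $\oo\ge1$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\E$ has a complete family of solutions that are classical over some field of known functions;
\item[(b)] $\E$ has a nontrivial symmetry;
\item[(c)] $\E$ has a spectral reduction with one parameter.
\end{enumerate}
If these fail, then over each field of known functions the classical solutions span a space of at most countable dimension. The implication {\rm(a)$\Rightarrow$(b)} holds for irreducible systems in any number of variables.
\end{theorem}

In particular, the equation $u_{xy}+au_x+bu_y+cu=0$ has a family of classical solutions with infinite-dimensional span exactly when its Laplace sequence terminates on at least one side or it has a nontrivial symmetry. When only quadratures are allowed, the kernel has a normal form.

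\begin{theorem}\label{T2}
A system $\E$ as in Theorem \ref{T1} has a complete family of Liouvillian solutions, over some field of known functions, if and only if a nonzero substitution $v=Au$ takes it to a system with a complete family
$$
v=\exp\int p\,dx+q\,dy,
$$
where $p,q$ are algebraic over $K(\la)$ for a field of known functions $K$ and a single parameter $\la$.
\end{theorem}

In higher dimensions we obtain a whole set of commuting symmetries. A solution is \emph{of finite type} over $K$ if it satisfies a linear system of finite type with coefficients in $K$. For $K=\C(x_1,\dots,x_n)$ such solutions are called holonomic.

\begin{theorem}\label{T3}
Let $\E$ be an irreducible system of functional dimension $d$ that has a complete family of solutions of finite type over $K$. Then $\E$ has a spectral reduction over $K$ with exactly $d$ parameters. They induce $d$ commuting, algebraically independent symmetries of a direct sum of copies of $\E$.

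Conversely, a non-degenerate set of $d$ commuting symmetries of such a sum yields a spectral reduction of $\E$ after a nonzero substitution $v=Au$.
\end{theorem}

\begin{theorem}\label{T4}
Under the hypothesis of the first part of Theorem \ref{T3}, let $K$ consist of algebraic functions. Let $\Sigma$ be a component of the characteristic variety in the cotangent bundle, with generic fibers of dimension $d$. Then the bicharacteristics on $\Sigma$ are Liouville integrable: there are $d$ independent algebraic functions on $\Sigma$ whose generic common level sets are Lagrangian.
\end{theorem}

\begin{cor}\label{C5}
Let $H$ be a scalar differential operator of positive order in $n$ variables, with coefficients algebraic over $\Q(x_1,\dots,x_n)$. Suppose that for one transcendental number $E$ the equation $Hu=Eu$ has a complete family of holonomic solutions. Then the principal symbol of $H$ is one of $n$ independent algebraic functions in involution.
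\end{cor}

Non-integrability theorems of mechanics thus become unsolvability theorems for linear PDEs. We show, for instance, that neither of the equations
$$
u_t=u_{xx}+(x^3+tx)\,u,\qquad u_{xx}+u_{yy}=\pi\,(1-x^2y^2)\,u
$$
has a complete family of classical solutions, whichever functions are declared known.

\subsection{Background and outline}

The passage from symmetries to solutions is the classical method of separation of variables \cite{Mi}. Braverman, Etingof and Gaitsgory \cite{BEG} determined when the eigenvalue problem for a \emph{given} complete set of commuting operators is solvable by quadratures; see also \cite{Br}. Here no operators and no spectral problem are given, and their existence is the conclusion. That functions of a spectral parameter act on solutions by operators is an idea from the theory of Baker--Akhiezer functions \cite{Kr,Na}, where the analytic behavior in the parameter is prescribed in advance.

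Our notion of irreducibility is the one in the factorization theory of Tsarev \cite{T2} and of Cassidy and Singer \cite{CS}, in which irreducible systems are the Jordan--H\"older constituents. Laplace transformations of higher order hyperbolic systems were introduced in \cite{T1}. Bernstein and Lunts \cite{BL} used the absence of Lagrangian subvarieties in the characteristic variety to exclude holonomic quotients. Theorem \ref{T4} shows that a complete family of such quotients fills the characteristic variety with Lagrangian subvarieties, which need not be conic.

Section \ref{S1} contains definitions and examples. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S2}, and Theorems \ref{T3} and \ref{T4} in Section \ref{S3}. Section \ref{S4} treats explicit equations. In Section \ref{S5} we show that Theorem \ref{T1} fails if arbitrary nonlinear ODEs are allowed. The appendix states three algebraic results that we quote.

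\section{Linear systems, their solutions and symmetries}\label{S1}

We work on a domain $U\subset\C^n$, which we freely replace by a smaller one. Let $\M$ be the field of meromorphic functions on $U$. Differential fields carry $n$ commuting derivations $\p_i$. Recall that a differential field and the constants of any extension of it are linearly disjoint over its own constants \cite{Ko}.

\subsection{Systems and modules}\label{S11}

Let $\E$ be a finite linear homogeneous system with coefficients in $\M$, in any number of unknowns. For a differential field $L$ containing the coefficients put $D_L=L[\p_1,\dots,\p_n]$. Let $M_L$ be the $D_L$-module generated by the unknowns, with the equations as relations. We omit the subscript when the field is clear.

An element $a\in M$ is a substitution $v=Au$ taken modulo $\E$, and $Da$ is the module of the resulting system on $v$. For $L\subset\M$, a solution $u$ is a morphism $M_L\to\M$. We denote its image by $D_Lu$. Thus $u$ is of finite type over $L$ when $\dim_LD_Lu<\infty$.

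If $z$ is a finite set of generators of a nonzero $D_L$-module, then $\dim_LD_{\le j}z$ is a polynomial $\mu j^e/e!+\dots$ for large $j$. The \emph{dimension} $e$ and the \emph{multiplicity} $\mu$ do not depend on $z$ and are preserved by extensions of $L$. Multiplicities in the top dimension add in exact sequences. The dimension of $M$ is denoted by $d$. On the plane, $\E$ has class $\oo\ge1$ if $d=1$ and $\mu=\oo$. We call a module \emph{small} if all its finitely generated submodules have dimension less than $d$.

\begin{dfn}
The system $\E$ is \emph{irreducible} if $d\ge1$ and, on every subdomain, all proper quotients of $M_\M$ are small.
\end{dfn}

The same then holds for $M_L$ whenever $L\subset\M$. It follows that $M_L$ has no nonzero small submodules, and that finitely many nonzero submodules of $M_L$ have nonzero intersection. A nonzero substitution takes an irreducible system to an irreducible one. From now on $\E$ is irreducible.

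\subsection{Families of classical solutions}\label{S12}

A \emph{field of known functions} is a differential field $K\subset\M$ that contains $\C$, the coordinates and the coefficients of $\E$, and is countably generated over $\C$. We write it as a compositum $K=\C k$, where $k$ is a countable differential field containing the coordinates and the coefficients.

\begin{dfn}[cf.\ \cite{Ko,U}]
A solution is \emph{classical} over $K$ if its components lie in the last field of a tower $K=K_0\subset\dots\subset K_r\subset\M$, in which each step is of one of two kinds:
\begin{itemize}
\item a finite algebraic extension;
\item $K_i=K_{i-1}(g)$, where $g$ is a holomorphic map to a connected complex algebraic group $G$, and all $(\p_jg)g^{-1}$ lie in $\op{Lie}(G)\ot K_{i-1}$.
\end{itemize}
It is \emph{Liouvillian} if only the groups $\C$ and $\C^*$ are used.
\end{dfn}

The groups $GL_m$ give linear Frobenius systems, and abelian varieties give abelian functions.

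A \emph{family} of solutions is a function $u(x,s)$, holomorphic in $x\in U$ and in $s$ from a domain of some $\C^l$, that solves $\E$ for each $s$. The tower may vary with $s$. The family is \emph{complete} if no nonzero element of $M_\M$ vanishes on all its members. Equivalently, for every $j$ the $j$-jets of the members at a generic point span all $j$-jets of formal solutions. So completeness is unaffected by shrinking $U$. For $d=1$, a family is complete exactly when its span is infinite-dimensional.

A spectral reduction over $K$ with parameters $\la=(\la_1,\dots,\la_m)$ amounts to a $D_K$-linear embedding
$$
M_K\hookrightarrow V,
$$
where $V$ is a $D_{K(\la)}$-module of finite dimension as a vector space over $K(\la)$. Indeed, a basis of $V$ gives (\ref{red}). The resulting family is complete because $M_\M$ embeds in $\M\ot_KV\subset\M(\la)\ot_{K(\la)}V$. Its members are classical and of finite type over $K$.

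We call a solution $u$ \emph{generic over} $k$ if $M_k\to D_ku$ is injective. The next lemma replaces a family by a single solution. The complex numbers that occur in a formula for this solution will serve as the parameters.

\begin{lem}\label{gen}
Let $k\subset\M$ be a countable differential field containing the coefficients.
\begin{enumerate}
\item[(i)] Every complete family has a member that is generic over $k$.
\item[(ii)] A solution generic over $k$ is generic over every finite extension $k'\subset\M$ of $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each of the countably many nonzero elements of $M_k$ vanishes on $u(\cdot,s)$ only for $s$ in a proper analytic subset.

(ii) We have $\dim_k(D_k)_{\le j}u\le[k':k]\,\dim_{k'}(D_{k'})_{\le j}u$. Hence $D_{k'}u$ is not small, so it is not a proper quotient of $M_{k'}$.
\end{proof}

\subsection{Symmetries}\label{S13}

In these terms a symmetry over $L\subset\M$ is a pair of nonzero elements $a,b\in M_L$ with the same annihilator in $D_L$. It is trivial if $b=ca$ with $c$ constant. A nontrivial symmetry remains one over every larger field.

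To compose symmetries we use the standard localization. Let $\hat M$ be the largest submodule of the injective hull of $M$ that contains $M$ and has $\hat M/M$ small. Every nonzero submodule of $\hat M$ meets $M$, and so is not small. Together with injectivity of the hull this gives:
\begin{equation}\label{ext}
\text{if $N/N'$ is small, each morphism $N'\to\hat M$ extends uniquely to $N$.}
\end{equation}
A symmetry $(a,b)$ therefore defines $S\in\op{End}_D\hat M$ with $Sa=b$. Conversely, a nonzero endomorphism $S$ is injective on $M$ and restricts to an isomorphism between two nonzero submodules of $M$. So it comes from a pair $(a,b)$, and by (\ref{ext}) it is invertible. Thus $\op{End}_D\hat M$ is a division ring. For $K\subset L\subset\M$, property (\ref{ext}) gives an embedding $\hat M_K\subset\hat M_L$ that commutes with the symmetries defined over $K$.

By symmetries of the sum of $l$ copies of $\E$ we mean endomorphisms of $\hat M^l$, that is, matrices over this division ring. Commuting symmetries $S_1,\dots,S_m$ make $\hat M_K^l$ a module over $D_K[\la_1,\dots,\la_m]$. We call them \emph{non-degenerate} if this module has no torsion over $K[\la]$; compare \cite{BEG}. The torsion is a $D$-submodule, because $p(S)z=0$ implies $p(S)^2\p_iz=0$.

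\subsection{Examples}\label{S14}

\underline{Example 1.} A scalar equation in $n\ge2$ variables with absolutely irreducible principal symbol is irreducible, since $\op{gr}M$ is a domain. For the same reason so is the empty system $M=D$, for which $d=n$. A scalar evolution equation $u_t=Hu$ on the plane, with $H\in L[\p_x]$, is irreducible because $M=L[\p_x]$ and nonzero left ideals of this ring have finite codimension.

\smallskip
\underline{Example 2.} Suppose the Laplace sequence of $u_{xy}+au_x+bu_y+cu=0$ is infinite on both sides. Then the equation is irreducible \cite{T2}. Indeed, the Laplace transforms $e_j$, $j\in\mathbb Z$, of $e_0=u$ form a basis of $M_L$, and
$$
\p_xe_j\in L^*e_{j+1}+Le_j,\qquad \p_ye_j\in L^*e_{j-1}+Le_j.
$$
If $m\ne0$ involves only $e_i,\dots,e_j$, the relations $\p_x^rm=\p_y^rm=0$ show that these elements span $M/Dm$. If instead the sequence terminates on one side, there are solutions $\sum\alpha_if^{(i)}$ with fixed $\alpha_i$ and an arbitrary function $f$ of one characteristic variable \cite{Da}. Exponentials $f$ give a family with infinite-dimensional span. This justifies the statement after Theorem \ref{T1}.

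\smallskip
\underline{Example 3.} The equation $(x-y)u_{xy}-\beta u_x+\alpha u_y=0$, with $\alpha,\beta\notin\mathbb Z$, has Euler's solutions $(x-\la)^{-\alpha}(y-\la)^{-\beta}$. They satisfy $Bu=\la Au$ for the symmetry $A=\p_x$, $B=x\p_x+\alpha$.

\section{Integration in classical functions}\label{S2}

\subsection{Symmetries from solutions}\label{S21}

In this subsection $n$ and $d$ are arbitrary, and $k\subset\M$ contains the coefficients. The first lemma uses the shortest relation argument familiar from Galois theory.

\begin{lem}\label{short}
Let $\Omega$ be a differential field generated over $k$ by constants. Suppose a morphism of $D_\Omega$-modules $M_\Omega\to W$ is injective on $M_k$ but not on $M_\Omega$. Then $\E$ has a nontrivial symmetry over $k$.
\end{lem}

\begin{proof}
Clearing denominators, we find in the kernel a nonzero element $\sum_{i=1}^lc_i\ot m_i$, where $c_i\in\Omega$ are constants and $m_i\in M_k$. Choose it with $l$ minimal. Then $l\ge2$, and both the $c_i$ and the $m_i$ are linearly independent over the constants of $k$. Hence the $c_i$ are linearly independent over $k$.

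If $P\in D_k$ kills one of the $m_i$, then $\sum c_i\ot Pm_i$ is a shorter element of the kernel. It must be zero, so $P$ kills all the $m_i$. Thus $(m_1,m_2)$ is a nontrivial symmetry.
\end{proof}

\begin{lem}\label{double}
Let $k'\subset\M$ and $k''$ be differential extensions of $k$, finitely generated as fields. Suppose $M_k$ is embedded in a $D_{k''}$-module $W$. Then there is a differential field $\Omega$, generated over $k$ by $k'$ and a copy of $k''$, such that the map $M_{k'}\to\Omega\ot_{k''}W$ is injective.
\end{lem}

\begin{proof}
The ring $k'\ot_kk''$ is reduced and Noetherian, and its minimal primes are differential ideals. So it embeds in a finite product of differential fields $\Omega_j$. Since $k''$ is a field, we obtain injections
$$
M_{k'}\hookrightarrow k'\ot_kW=(k'\ot_kk'')\ot_{k''}W\hookrightarrow\prod_j\Omega_j\ot_{k''}W.
$$
The kernels of the maps to the factors have zero intersection. By irreducibility one of them is zero.
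\end{proof}

\begin{prop}\label{class}
Let $K=\C k$ with $k$ countable. If some solution $u$ is classical over $K$ and generic over $k$, then $\E$ has a nontrivial symmetry.
\end{prop}

\begin{proof}
The tower for $u$ and the expression of $u$ in it involve finitely many complex numbers. Adjoin them to $k$ and call the result $k_0$. Performing the same steps over $k_0$, we get a tower $k\subset k_0\subset\dots\subset k_r$ with $u$ in $k_r$. As $D_{k_r}u\subset k_r$, the solution is not generic over $k_r$. Let $k^-\subset k^+$ be the step at which it ceases to be generic.

By Lemma \ref{gen} this step is not algebraic. If it is $k\subset k_0$, Lemma \ref{short} applies. There remains the case $k^+=k^-(g)$, where we use Kolchin's observation that two copies of $g$ differ by a constant \cite{Ko}.

Apply Lemma \ref{double} over $k^-$, with $k'=k''=k^+$ and $W=D_{k^+}u$. Let $g''\in G(\Omega)$ be the copy of $g$ coming from $k''$. The points $g$ and $g''$ have the same logarithmic derivatives, so $g^{-1}g''$ is constant. Therefore $\Omega=k^+(g^{-1}g'')$ is generated over $k^+$ by constants. The morphism $M_\Omega\to\Omega\ot_{k''}W$ is injective on $M_{k^+}$. It is not injective on $M_\Omega$, since $W$ is small. Lemma \ref{short} gives a nontrivial symmetry over $k^+$.
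\end{proof}

\subsection{Proof of the main result}\label{S22}

The implication (a)$\Rightarrow$(b) of Theorem \ref{T1} follows, for all $n$ and $d$, from Lemma \ref{gen} and Proposition \ref{class}. We saw (c)$\Rightarrow$(a) in \S\ref{S12}.

Now let $n=2$ and $d=1$. If (b) fails, then by Proposition \ref{class} every classical solution factors through a proper quotient of $M_k$. There are countably many such quotients, and each has a finite-dimensional space of solutions. This proves the assertion on countable dimension.

It remains to prove (b)$\Rightarrow$(c). Let $S$ be a nontrivial symmetry over $K=\C k$, with $Sa=b$ for nonzero $a,b\in M_k$.

Suppose first that $S$ is non-degenerate. Let $\la$ act as $S$, and put
$$
V=K(\la)\ot_{K[\la]}\sum_{j\ge0}S^jM_K .
$$
This module contains $M_K$ and is a quotient of $M_{K(\la)}/D(b-\la a)$. The differential field $k(\la)$ is isomorphic to $k(c)\subset\M$, for any $c\in\C$ transcendental over $k$. By irreducibility $M_{k(\la)}/D(b-\la a)$ is a finite-dimensional vector space. Hence so is $V$, and we have a spectral reduction over $K$.

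Suppose now that $p(S)z=0$ for some nonzero $p\in K[\la]$ and $z\in\hat M$. Enlarge $K$ so that $p$ splits. Then $Z=\ker(S-\varphi)\ne0$ for some $\varphi\in K$. The function $\varphi$ is not constant, because $S-c$ is invertible for $c\in\C$. Choose coordinates in which $\varphi=y$. The $K$-space $Z$ is stable under $\p_x$, and
$$
(S-y)\,\p_y^jz=j\,\p_y^{j-1}z,\qquad z\in Z.
$$
So if $z_1,\dots,z_r\in Z$ are independent over $K$, then all $\p_y^jz_i$ are independent. Finitely generated submodules of $\hat M$ have multiplicity at most $\oo$, whence $\dim_KZ\le\oo$.

Adjoin to $K$ a fundamental matrix of the linear ODE defined by $\p_x$ on $Z$, together with its derivatives. We obtain a nonzero $z\in\hat M$ with $\p_xz=0$. Then $Dz$ is an infinite-dimensional quotient of $D/D\p_x=K[\p_y]$, hence is isomorphic to it, and so $\oo=1$. By (\ref{ext}) there is a symmetry $S'$ with $S'z=\p_yz$. The submodule $Dz$ is free over $K[S']$, so the torsion of $\hat M$ does not meet it and must vanish. Thus $S'$ is non-degenerate, and the first case applies. \qed

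\smallskip
The proof shows that for $\oo\ge2$ the spectral reduction is defined over the same field $K$ as the symmetry.

\subsection{Integration by quadratures}\label{S23}

We prove Theorem \ref{T2}. Suppose the system on $v=Au$ has a family of the stated form, and let $a\in M$ correspond to $A$. The module $M/Da$ is a finite-dimensional vector space. After enlarging $K$ it has a basis killed by $\p_x,\p_y$. Lift this basis to $e_i\in M$. Then $\p_xe_i,\p_ye_i\in Da$, so each solution $v$ extends to a solution $u$ by quadratures. The resulting family has infinite-dimensional span, and is therefore complete.

Conversely, take a Liouvillian member $u$ that is generic over $k$, and a tower as in Proposition \ref{class}. Adjoin the constants one at a time. Then each non-algebraic step adjoins an element $t$ such that $dt$ or $dt/t$ has coefficients in the previous field. Let $u$ cease to be generic at the step $k^-\subset k^+=k^-(t)$. Denote algebraic closures by bars, and put $W=D_{\bar k^+}u\subset\bar k_r$. This is a finite-dimensional vector space over $\bar k^+$.

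We claim that $W$ has a complete flag of submodules; this is a form of a classical fact on Liouvillian solutions, cf.\ \cite{Si}. It suffices to find an invariant hyperplane in each nonzero submodule $W'\subset W$. Over $\bar k_r$ there is one, namely the kernel of $\bar k_r\ot W'\to\bar k_r$. We move it down the tower. Consider a step $F\subset F(\tau)$ of the above kind, with $F$ algebraically closed and $\tau$ transcendental. Expand the elements of $\overline{F(\tau)}$ in Puiseux series in $1/\tau$. The derivations preserve the valuation ring $\mathcal O$ and its maximal ideal. Intersecting an invariant hyperplane with $\mathcal O\ot W'$ and reducing, we get an invariant hyperplane over $F$. This proves the claim.

Take the smallest member of the flag that meets $M_{k^-}\subset W$ nontrivially, and let $a\ne0$ lie in the intersection. Then $D_{k^-}a$ embeds in a module of rank one. The image $\psi$ of $a$ satisfies $\p_x\psi=p\psi$, $\p_y\psi=q\psi$, with $p,q$ in a finite extension $k''$ of $k^+$.

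Apply Lemma \ref{double} to $D_{k^-}a\subset k''\psi$, with $k'=k^+$. It gives an embedding $D_{k^+}a\subset\Omega\psi$. The field $\Omega$ is finite over $k^+(\la)$, where $\la$ is the constant $t''-t$ or $t''/t$. This constant is transcendental over $k^+$, because $D_{k^+}a$ is infinite-dimensional.

Regard $\la$ as a complex variable. Then $\Omega$ has finitely many branches, each a field of functions of $x,y,\la$. Each branch gives a family $\exp\int p\,dx+q\,dy$ of solutions of the system on $v$. The ring $\M\ot_{k^+}\Omega$ embeds in the product of the rings of functions of these branches. Hence the submodules of $D_\M a$ that vanish on the respective families have zero intersection. One of them is zero, and the corresponding family is complete. \qed

\section{Systems with many independent variables}\label{S3}

\subsection{A lemma on semiclassical limits}\label{S31}

We must pass to symbols in the presence of parameters without losing a given component of the characteristic variety. The next lemma combines the \v Cech computation on the projective line with the usual construction of valuation rings.

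Let $D$ be a positively filtered algebra over a field $C$, with $\op{gr}D$ commutative and Noetherian. Its Rees ring $\D=\bigoplus\hbar^jD_{\le j}$ is Noetherian, and $\D/\hbar\D=\op{gr}D$. Fix a prime ideal $\pp\subset\op{gr}D$, a $D[\hbar^{\pm1}]$-module $\mathcal N$ and an element $z\in\mathcal N$. For a commutative $C[\hbar]$-algebra $R$ of endomorphisms of $\mathcal N$ put
$$
Q_R=R\D z/\hbar R\D z .
$$
As a cyclic module, this is identified with a quotient ring of $R\ot_C\op{gr}D$. Call $R$ \emph{admissible} if the localization $(Q_R)_\pp$ is nonzero. This means that no $P\in\D$ with symbol outside $\pp$ satisfies $Pz\in\hbar R\D z$. Subalgebras and increasing unions of admissible algebras are admissible.

\begin{lem}\label{P1}
Let $R$ be admissible, and let $f$ be an automorphism of $\mathcal N$ commuting with $R$. Then $R[f]$ or $R[f^{-1}]$ is admissible.
\end{lem}

\begin{proof}
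Suppose neither is. Only finitely many elements of $R$ are involved in this, so we may assume $R$ finitely generated. Then $\A=R\ot_{C[\hbar]}\D$ is Noetherian. Put
$$
\Gamma=\A[f]z\cap\A[f^{-1}]z .
$$

We show that $\Gamma$ is finitely generated over $\A$. Let $J$ be the annihilator of $z$ in the Laurent polynomial ring $\A[f^{\pm1}]$, and let $g_1,\dots,g_s$ generate it. For $g\in J$ let $g_+$ be the part of $g$ with positive powers of $f$. The map $g\mapsto g_+z$ is $\A$-linear and kills $f^ig_j$ for large $|i|$, so its image is finitely generated. If $\gamma=Pz=P'z$ with $P\in\A[f]$ and $P'\in\A[f^{-1}]$, then $P-P'\in J$ and $\gamma\in(P-P')_+z+\A z$. So $\Gamma$ lies in a finitely generated module.

Since $\hbar$ is injective on $\mathcal N$, the module $\Gamma/\hbar\Gamma$ embeds in $Q_{R[f]}\oplus Q_{R[f^{-1}]}$. Hence it vanishes at $\pp$. The $\hbar$-torsion of $\Gamma/\A z$ is killed by some $\hbar^j$, and so $\A z\cap\hbar^{j+1}\Gamma\subset\hbar\A z$. Thus $Q_R$ is a subquotient of $\Gamma/\hbar^{j+1}\Gamma$. It has a finite filtration by subquotients of $\Gamma/\hbar\Gamma$, and therefore vanishes at $\pp$. This is a contradiction.
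\end{proof}

\subsection{Commuting symmetries}\label{S32}

Let $D=D_L$ and $\la=(\la_1,\dots,\la_m)$. We define the dimension and multiplicity of $D[\la]$-modules as in \S\ref{S11}, using the total degree in $\p$ and $\la$.

\begin{lem}\label{dim}
Let $N$ be a $D[\la^{\pm1}]$-module such that $D[\la]z'$ has the same dimension $e$ for all nonzero $z'\in N$. Suppose the finitely generated $D$-submodules of $N$ have dimension at most $d$, with bounded multiplicity in dimension $d$. If some $Dz\subset N$ has dimension $d$, then $e=d$.
\end{lem}

\begin{proof}
Clearly $e\ge d$. Let $\pp\subset\op{gr}D=L[\xi]$ define a $d$-dimensional component of the support of $\op{gr}Dz$. Take $C=\Q$ and $\mathcal N=N[\hbar^{\pm1}]$. The algebra $\Q[\hbar]$ is admissible. Apply Lemma \ref{P1} $m$ times. After replacing some $\la_i$ by their inverses, $R=\Q[\hbar,\la]$ is admissible. This replacement preserves the hypothesis, since monomials of bounded degree in the old and in the new variables differ by a common invertible factor.

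Now $Q_R$ is the graded module of $D[\la]z$ for the filtration in which $\la$ has degree $0$. It has a minimal prime $\qq\subset L[\xi,\la]$ with $\qq\cap L[\xi]\subset\pp$. This intersection contains the annihilator of $\op{gr}Dz$, so it equals $\pp$. By (A1) of the appendix, $L[\xi,\la]/\qq$ has dimension $e$.

If $e>d$, some $\la_i$ is transcendental over $L[\xi]/\pp$ in this ring. Passing to symbols, we get for every $r$
$$
\dim_L\sum_{0\le s<r}D_{\le j}\,\la_i^sz\ \ge\ r\,\dim_L(L[\xi]/\pp)_{\le j}.
$$
So $N$ has finitely generated $D$-submodules of unbounded multiplicity, contrary to the assumption.
\end{proof}

\begin{prop}\label{par}
Let $u$ be generic over $k$ and of finite type over $k(c_1,\dots,c_p)$, where $c_i\in\C$. Then there are a field $k'$, generated over $k$ by some of the $c_i$, and numbers $\la_1,\dots,\la_d$ among the $c_i$, algebraically independent over $k'$, such that:
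\begin{enumerate}
\item[(i)] $u$ is generic over $k'$ and of finite type over $k'(\la)$;
\item[(ii)] for $M=D_{k'}u$, the module $N=\sum_{\alpha\ge0}\la^\alpha M$ has a finite partial sum $N_0$ with $N/N_0$ small.
\end{enumerate}
If $u$ is not generic over $k(c_1)$, one can take $\la_1=c_1$.
\end{prop}

\begin{proof}
Obtain $k'$ by adjoining a maximal set of the $c_i$ over which $u$ stays generic. Choose among the others a transcendence basis $\la_1,\dots,\la_m$ of $k(c)$ over $k'$. By Lemma \ref{gen} each of these others is transcendental over $k'$, which gives the last assertion. Property (i) is clear.

The solution $u$ is not generic over $k'(\la_i)$. So for each $i$ there is a relation
$$
\sum_{j=0}^{l_i}\la_i^j\,m_{ij}=0,\qquad m_{ij}\in M,\quad m_{il_i}\ne0.
$$
Let $N_0$ be the sum of the $\la^\alpha M$ with $\alpha_i<l_i$ for all $i$. If $\alpha_i\ge l_i$, then $\la^\alpha Dm_{il_i}\subset\sum_{|\beta|<|\alpha|}\la^\beta M$. Since $M/Dm_{il_i}$ is small, induction on $|\alpha|$ proves (ii).

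It remains to show that $m=d$. We apply Lemma \ref{dim} to $N[\la^{-1}]$, which lies in $V=D_{k'(\la)}u$. Each of its finitely generated $D$-submodules is isomorphic to a submodule of $N$, so (ii) bounds its dimension and multiplicity. For nonzero $z\in V$ the module $D[\la]z$ contains the free module $k'[\la]z$, so its dimension is at least $m$.

For the opposite bound fix a basis of $V$. Let $q\in k'[\la]$ be a common denominator of the coordinates of $z$ and of the matrices of the $\p_i$. Operators of total degree at most $j$ take $z$ to vectors whose coordinates have denominator $q^{j+1}$ and numerators of degree $O(j)$. So the dimension is exactly $m$, and Lemma \ref{dim} gives $m=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $K=\C k$ and apply Proposition \ref{par} to a member of the family that is generic over $k$. Now regard the $\la_i$ as indeterminates, and extend scalars from $k'$ to $K$. Since $K\ot_{k'}k'(\la)\subset K(\la)$, we obtain
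$$
M_K\subset K\ot_{k'}N\subset K(\la)\ot_{k'(\la)}V .
$$
This is a spectral reduction with $d$ parameters, and (ii) persists. We again denote these modules by $M\subset N\subset V$.

Let $\bar N$ be the quotient of $N$ by its largest small $D$-submodule. The $\la_i$ act on it, and each $\la^\alpha M\simeq M$ embeds in it. Among the copies of $M$ that generate $N_0$, choose a maximal collection whose sum $M^l\subset\bar N$ is direct. Each remaining copy meets $M^l$, so $\bar N/M^l$ is small. By (\ref{ext}), $\bar N$ embeds in $\hat M^l$, and the $\la_i$ extend uniquely to commuting endomorphisms $S_i$ of $\hat M^l$. For nonzero $p\in\C[\la]$ the submodule $p(\la)M\simeq M$ of $N$ is not small. Hence $p(S)\ne0$.

Conversely, let $S_1,\dots,S_d$ be commuting non-degenerate symmetries. They are injective, and so invertible as matrices over a division ring. Choose a nonzero $z\in\hat M^l$ for which $D[S]z$ has the least possible dimension. Lemma \ref{dim}, applied to $D[S^{\pm1}]z$, shows that this dimension is $d$. The rank of $D[S]z$ over $K[\la]$ is then at most its multiplicity. So $V=K(\la)\ot_{K[\la]}D[S]z$ is a finite-dimensional vector space. It contains $Dz$ by non-degeneracy.

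Take a nonzero element of $Dz\cap M^l$ with the fewest nonzero components. All these components have the same annihilator. If $a\in M$ is one of them, then $Da$ embeds in $V$.
\end{proof}

\subsection{Integrability of the bicharacteristics}\label{S33}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $M_K\subset V$ be a spectral reduction with $d$ parameters. It involves finitely many algebraic functions. So we may assume $K=\C(X)$, where $X$ is a smooth affine variety with \'etale coordinates $x_1,\dots,x_n$.

Let $D$ now be the ring of differential operators on $X$, and fix a nonzero $z\in M_K$. As $M_K/D_Kz$ is small, $\Sigma$ is a component of the support of $\op{gr}Dz$. It has dimension $n+d$. Let $\pp\subset\C[T^*X]$ be its ideal. Put
$$
F=\C(\la,\hbar),\qquad \mathcal N=F\ot_{\C(\la)}V .
$$

\emph{Step 1: a valuation.} The algebra $\C[\hbar]$ is admissible. By Zorn's lemma there is a maximal admissible subalgebra $R\subset F$. By Lemma \ref{P1} it is a valuation ring of $F$. As in Lemma \ref{dim}, the ring $Q_R$ has a prime $\qq$ lying over $\pp$. Let $\nn\subset R$ be the contraction of $\qq$. The localization $R_\nn$ is again admissible, so $\nn$ is the maximal ideal of $R$. It contains $\hbar$. Put
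$$
\kappa=R/\nn,\qquad \bar Q=Q_R/\nn Q_R .
$$
The ring $\bar Q$ is a quotient of $\kappa\ot_\C\C[T^*X]$. The residue field $\Phi$ of $\qq$ is generated by its subfields $\kappa$ and $\C(\Sigma)$.

\emph{Step 2: $\bar Q$ has Krull dimension at most $n$.} The Rees ring $\D$ is generated over $\C[\hbar]$ by the $\hbar\p_i$ and finitely many functions on $X$. Choose a basis of $V$, and an affine open subset of $X_{\C(\la)}$ on which $z$ and the matrices of the $\p_i$ are regular. Words of length at most $j$ in the generators take $z$ to vectors whose coordinates have degree $O(j)$ on this $n$-dimensional variety. These vectors therefore span an $F$-space of dimension $O(j^n)$. Their $R$-span is a finitely generated torsion-free module over a valuation ring, so it is free of rank $O(j^n)$. Their images in $\bar Q$ thus span a $\kappa$-space of dimension $O(j^n)$, as required.

\emph{Step 3: the valuation is discrete.} We have
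$$
n+d\le\op{trdeg}_\C\Phi=\op{trdeg}_\kappa\Phi+\op{trdeg}_\C\kappa\le n+\op{trdeg}_\C\kappa .
$$
The field $F$ has transcendence degree $d+1$, and $R\ne F$. By (A2), $R$ is a discrete valuation ring, and $\kappa$ is finitely generated of transcendence degree $d$. Hence both inequalities are equalities. So $\Phi$ is finite over $\C(\Sigma)$, and $\qq$ defines an $n$-dimensional component $\Lambda\subset T^*X_\kappa$ of the support of $\bar Q$.

\emph{Step 4: $\Lambda$ is Lagrangian.} The algebra $R\ot_{\C[\hbar]}\D$ and its module $R\D z$ have no $\hbar$-torsion, and $R/\hbar R$ is Noetherian. Apply (A3) to their reductions modulo $\hbar^2$. It shows that the support of $\bar Q$ is coisotropic in $T^*X_\kappa$. Its $n$-dimensional component $\Lambda$ is therefore Lagrangian.

Let $I_1,\dots,I_d$ be a transcendence basis of $\kappa$. As elements of $\Phi$, they are independent algebraic functions on $\Sigma$. Their generic level sets are finite unions of specializations of $\Lambda$, and so are Lagrangian.
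\end{proof}

A Lagrangian subvariety of $\Sigma$ is tangent to the bicharacteristics, so the $I_j$ are first integrals in involution. The coefficients of their minimal polynomials over $\C(\Sigma)$ are first integrals too. Hence there are also at least $d$ independent \emph{rational} first integrals on $\Sigma$.

\begin{proof}[Proof of Corollary \ref{C5}]
Let $k$ be generated over $\Q(x)$ by the coefficients of $H$. Then $E$ is transcendental over $k$. As in Lemma \ref{gen}(i), choose a member $u$ of the family whose annihilator in $D_{k(E)}$ is generated by $H-E$.

Suppose a nonzero $P\in D_k$ kills $u$. Then $q(E)P=P'(E)(H-E)$ for some nonzero $q=\sum q_iE^i\in k[E]$ and some $P'\in D_k[E]$. Replacing $E$ by right multiplication by $H$ gives $\sum q_iPH^i=0$. This is impossible, since the nonzero terms have different orders.

So $u$ is a solution of the empty system $M=D$ that is generic over $k$ but not over $k(E)$. Proposition \ref{par} yields a spectral reduction of this system with $n$ parameters, in which the generator $z$ satisfies $Hz=\la_1z$. Apply the preceding proof with $\Sigma=T^*X$.

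Let $r$ be the order of $H$ and $\sigma$ its principal symbol. If $\hbar^r\la_1\notin R$, its inverse lies in $\nn$. Then $z=(\hbar^r\la_1)^{-1}\hbar^rHz\in\nn R\D z$, which contradicts $\bar Q\ne0$. Hence $\hbar^r\la_1\in R$, and its residue in $\kappa\subset\Phi$ equals $\sigma$. We may therefore take $I_1=\sigma$.
\end{proof}

\section{Examples of non-integrable equations}\label{S4}

We work over $\M$ on a bidisc. Consider an irreducible equation of one of the forms $u_y=u_{xx}+wu$ or $u_{xy}=wu$. Write it as $u_y=Hu$, where $H=\p_x^2+w$ or $H=\p_x^{-1}w$ lies in the skew field of fractions $\mathcal F$ of $\M[\p_x]$. We expand elements of $\mathcal F$ as series in $\p_x^{-1}$.

The rule $\p_y\cdot P=P_y+PH$ makes $\mathcal F$ a $D$-module. The map $u\mapsto1$ has infinite-dimensional image, so it embeds $M$ in $\mathcal F$. The $\M[\p_x]$-torsion of $\hat M$ is a $D$-submodule: if a finite-dimensional subspace $Z$ is stable under $\p_x$, so is $Z+\p_yZ$. This torsion does not meet $M$, so it vanishes. Since $\hat M/M$ is a torsion module, $\hat M$ embeds in $\mathcal F$ as an $\M[\p_x]$-module.

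Every symmetry is therefore right multiplication by an element $S=\sum s_j\p_x^j$ of $\mathcal F$. Applying $\p_y$ to a relation $aS=b$ with $a,b\in M$ nonzero gives
\begin{equation}\label{lax}
S_y=[H,S].
\end{equation}

\subsection{Parabolic equations}\label{S41}

Here we write $t$ for $y$.

\begin{prop}\label{osc}
Let $\nu\ge3$, and let the $a_j(t)$ be holomorphic. The equation
$$
u_t=u_{xx}+\bigl(x^\nu+a_{\nu-2}(t)x^{\nu-2}+\dots+a_1(t)x\bigr)u
$$
has a complete family of classical solutions if and only if all $a_j$ are constant.
\end{prop}

\begin{proof}
If the $a_j$ are constant, $(1,H)$ is a nontrivial symmetry. Otherwise let $m$ be the largest index with $a_m'\ne0$. By Theorem \ref{T1} it suffices to show that every solution $S\in\mathcal F$ of (\ref{lax}) is constant.

Let $L$ be the field of meromorphic functions of $t$. Equation (\ref{lax}) expresses $\p_xs_j$ through the $s_i$ with $i>j$, so by induction $s_j\in L[x]$. For differential operators $a,b$ of bounded order, $aS=b$ is a system of linear equations over $L(x)$ on their coefficients. It has a nonzero solution over $\M$, and hence over $L(x)$. So $S$ lies in the skew field of fractions of $L[x][\p_x]$.

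Give $x$ degree $2$, $\p_x$ degree $\nu$ and $L$ degree $0$, and complete this skew field with respect to the degree. Leading terms $\bar P$ are homogeneous elements of $L(x,\xi)$, and $\bar H=\sigma=\xi^2+x^\nu$. Put $\{\sigma,\cdot\}=2\xi\p_x-\nu x^{\nu-1}\p_\xi$. This derivation raises degrees by $\nu-2>0$. Hence, for $\nabla=\p_t-[H,\cdot\,]$, the leading term of $\nabla P$ is $-\{\sigma,\bar P\}$ whenever the latter is nonzero.

The curve $\xi^2+x^\nu=\sigma$ over $L(\sigma)$ is absolutely irreducible. So the homogeneous elements killed by $\{\sigma,\cdot\}$ are the $f\sigma^i$ with $f\in L$. Subtracting such terms successively, we write
$$
S=\sum_if_iH^i+S_1,
$$
where $i$ descends, possibly to $-\infty$, and either $S_1=0$ or $\{\sigma,\bar S_1\}\ne0$. Then (\ref{lax}) becomes
$$
\sum f_i'H^i+\sum f_i\nabla(H^i)+\nabla S_1=0 .
$$
For $i\ne0$ the leading term of $\nabla(H^i)$ is $ia_m'\sigma^{i-1}x^m$. If nonzero, the two sums have degrees congruent to $0$ and $2m$ modulo $2\nu$, so their leading terms cannot cancel. If both sums vanish, then $\sum f_iH^i\in\C$ and $S_1=0$, as desired.

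Otherwise $\{\sigma,\bar S_1\}=f\sigma^ix^l$, with $f\in L^*$ and $0\le l\le\nu-2$. Thus $x^ldx/\xi$ is exact on our curve. A primitive has no finite poles and may be taken odd in $\xi$, so it equals $p(x)\xi$ for a polynomial $p$. But
$$
d(p\xi)=\bigl(p'(\sigma-x^\nu)-\tfrac\nu2\,p\,x^{\nu-1}\bigr)\,dx/\xi ,
$$
and the polynomial in brackets has degree $\deg p+\nu-1>l$. This is a contradiction.
\end{proof}

\subsection{Equations of Laplace type}\label{S42}

For polynomial potentials, classical solutions can be replaced by holonomic ones.

\begin{prop}\label{desc}
Let $w\in\C[x,y]$ be nonzero. If $u_{xy}=wu$ has a complete family of classical solutions over some field of known functions, then it has a complete family of holonomic solutions.
\end{prop}

\begin{proof}
The Laplace invariants satisfy $h_0=h_{-1}=w$ and $h_{j+1}+h_{j-1}=2h_j-(\log h_j)_{xy}$. By induction each $h_j-w$ is a rational function of degree at most $-2$. So no $h_j$ vanishes, and the equation is irreducible. By Theorem \ref{T1} it has a nontrivial symmetry $S$.

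Let $\M_x$ and $\M_y$ be the fields of meromorphic functions of $x$ and of $y$. Equation (\ref{lax}) expresses $\p_ys_j$ through the $s_i$ with $i>j$, so $s_j\in\M_x[y]$. Consider the $\M$-space $T$ of pairs $(a,b)$ of elements of $M$ of order at most $r$ such that the symmetry takes $a$ to $b$. It is nonzero for large $r$.

In the basis $u,\p_x^ju,\p_y^ju$, the condition $aS=b$ defines $T$ by linear equations over $\M_x(y)$. Interchanging $x$ and $y$, we see that $T$ is also defined over $\M_y(x)$. So its reduced echelon basis has entries in $\M_x(y)\cap\M_y(x)$. This field is $\C(x,y)$, because $\M_x$ and $\M_y$ are linearly disjoint over $\C$.

Thus the symmetry is defined over $\C(x,y)$. Since $\oo=2$, \S\ref{S22} gives a spectral reduction over $\C(x,y)$.
\end{proof}

\begin{cor}
For transcendental $E$ the equation $u_{xx}+u_{yy}=E(1-x^2y^2)u$ has no complete family of classical solutions.
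\end{cor}

\begin{proof}
Suppose it has one. Apply Proposition \ref{desc} in the coordinates $x\pm iy$, and then Corollary \ref{C5} to $H=(1-x^2y^2)^{-1}(\p_x^2+\p_y^2)$. Passing to the coefficients of minimal polynomials, we find that the Hamiltonian $(\xi^2+\eta^2)/(1-x^2y^2)$ has a rational integral that is nonconstant on a generic level.

A rescaling of the momenta identifies this level, together with its trajectories, with the level $Y=1$ of the Yang--Mills Hamiltonian $Y=\xi^2+\eta^2+x^2y^2$. Let $I$ be the integral obtained on $Y=1$. By homogeneity,
$$
I(x/\rho,\,y/\rho,\,\xi/\rho^2,\,\eta/\rho^2),\qquad\rho^4=Y,
$$
is an algebraic first integral independent of $Y$. Some symmetric function of its branches is a rational integral independent of $Y$. But Ziglin \cite{Z} proved that $Y$ has no additional meromorphic first integral.
\end{proof}

\section{Conclusion: beyond classical functions}\label{S5}

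Classical functions were singled out in order to prove that the Painlev\'e transcendents are new \cite{Ni,U}. Theorem \ref{T1} stops at the same boundary, as a construction of Suleimanov \cite{Su} shows. Let $q''=6q^2+t$. The Frobenius system
$$
\psi_{tt}=(x+2q)\psi,\qquad \psi_x=2(x-q)\psi_t+q'\psi
$$
is compatible. It implies $\psi_{xx}=2\psi_t+(4x^3+2tx+2\mathcal H)\psi$, where $\mathcal H=\frac12q'^2-2q^3-tq$. Hence $u=\psi\exp\int\mathcal H\,dt$ solves
\begin{equation}\label{qp}
2u_t=u_{xx}-(4x^3+2tx)\,u .
\end{equation}

Express $\p_x^j\psi$ through $\psi$ and $\psi_t$. The coefficient of $\psi$ is monic of degree $j$ in $q'$, and the values of $q,q',\psi,\psi_t$ at a point are arbitrary. So these solutions form a complete family. After a rescaling, Proposition \ref{osc} applies to (\ref{qp}), which therefore has no nontrivial symmetry. Nonlinear ODEs thus provide a further mechanism of integration, and its classification remains open.

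We have considered superpositions of the form (\ref{sup}) only, not integrals in which the argument of $f$ depends on $x$. For $d\ge2$ the two halves of Theorem \ref{T3} differ by the non-degeneracy condition and by a substitution. Finally, we have no algorithm that decides whether a given system has a nontrivial symmetry. By Theorem \ref{T1}, such an algorithm would decide integrability in classical functions for irreducible systems on the plane.

\appendix

\section{Results on filtered rings and valuations}

\noindent\textbf{(A1) Equidimensionality} (Gabber; see \cite[Appendix IV]{Bj}). Let $A$ be a positively filtered ring such that $\op{gr}A$ is a polynomial ring in $r$ variables over a field. Let $N\ne0$ be a finitely generated $A$-module with a good filtration. Then $\dim\op{gr}N=r-j(N)$, where $j(N)=\min\{i:\op{Ext}_A^i(N,A)\ne0\}$. If $j(N')=j(N)$ for all nonzero submodules $N'\subset N$, then all components of the support of $\op{gr}N$ have this dimension.

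In particular, the dimension of a $D_L[\la]$-module is the same whether $\la$ is given degree $0$ or degree $1$.

\medskip
\noindent\textbf{(A2) Prime divisors} \cite[Ch.~VI, \S14]{ZS}. Let $F$ be a finitely generated extension of $\C$ of transcendence degree $d+1$, and let $R\ne F$ be a valuation ring of $F$ containing $\C$. Then its residue field has transcendence degree at most $d$. In the case of equality, $R$ is a discrete valuation ring and the residue field is finitely generated over $\C$.

\medskip
\noindent\textbf{(A3) Involutivity} \cite[Theorem II]{Ga}. Let $B$ be a flat algebra over $\Q[\hbar]/(\hbar^2)$ such that $B/\hbar B$ is commutative and Noetherian. Let $N$ be a finitely generated $B$-module that is flat over $\Q[\hbar]/(\hbar^2)$. Then the radical of the annihilator of $N/\hbar N$ in $B/\hbar B$ is closed under the Poisson bracket $\hbar^{-1}[\,\cdot\,,\cdot\,]$.

\end{document}
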